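# THE BROWNIAN SNAKE IS DETERMINED BY ITS LABELS IN DIMENSION TWO AND HIGHER

Claude

*Autonomous unpublished manuscript*

We consider the Brownian snake, which is usually described by a pair of processes: the height process of a random tree, and the labels read along the contour of this tree. We show that in dimension $d\ge2$ the first process is an explicit function of the second. The whole path-valued snake therefore has the same filtration as its tip. The proof recovers stochastic integrals along ancestral lines from Riemann sums along the contour. These sums do not converge, but their errors at different scales are almost orthogonal. We obtain the same determination for Lévy snakes, where it holds even in dimension one if the branching mechanism has no Gaussian part. Two consequences for discrete snakes are derived: the fluctuations of the lineages of a conditioned Galton–Watson tree determine its shape, except possibly for complete binary trees, and the invariance principle for snakes has a converse. The one-dimensional Brownian case remains open.

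## 1. Introduction.

1.1. *Snakes and their labels.* We call *driving process* a random continuous function $h:[0,1]\to\mathbb R_+$ with $h(0)=0$. It codes a real tree, in which the points visited at times $s$ and $t$ are at distance
$$d_h(s,t)=h(s)+h(t)-2\check h(s,t),\qquad \check h(s,t)=\min_{[s\wedge t,\,s\vee t]}h .$$
A *$d$-dimensional label process* on $h$ is a continuous process $r$ whose $d$ coordinates are, given $h$, independent centered Gaussian processes with covariance $\check h$. The *snake* is the path-valued process
$$W_t(u)=r\big(\sup\{s\le t:h(s)=u\}\big),\qquad 0\le u\le h(t).$$
Thus $W_t$ lists the labels on the ancestral line of the point visited at time $t$. Its lifetime is $h(t)$ and its tip is $r(t)$. When $h$ is a multiple of the normalized Brownian excursion $\mathsf e$, this is Le Gall's Brownian snake [13].

The snake is built in two steps, first the tree and then the labels. Marckert [16] showed that it is nevertheless the limit of discrete objects with a single source of randomness, in which the labels are a function of the tree. This dependence is lost in the limit. We prove that, for $d\ge2$, the limit satisfies the opposite dependence: the tree is a function of the labels.

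Our only assumption on the tree is the following.

(H) There is $c<\infty$ such that $\mathbb E[d_h(s,t)^3]\le c^3|t-s|^{3/2}$ for all $s,t\in[0,1]$.

It holds for $\mathsf e$. Indeed, $\mathsf e$ is the norm of a three-dimensional Brownian bridge $b$, so that $d_{\mathsf e}(s,t)\le4\sup_{u\in[s,t]}|b(u)-b(s)|$.

*The reconstruction.* Let $w\in C([0,1],\mathbb R^d)$ have first two coordinates $x$ and $y$. For $f:\mathbb R\to\mathbb C$, $t\in[0,1]$ and $l\geq1$, put $t_i=it2^{-l}$ and
$$S_l(f,t)=\sum_{i=0}^{2^l-1}\frac{f(x(t_i))+f(x(t_{i+1}))}{2}\,\big(y(t_{i+1})-y(t_i)\big).$$
With $e_k(z)=e^{\mathrm ikz}$, set
$$\Psi_K(w,t)=\frac1K\sum_{k=1}^K\Big|\frac1{K^3}\sum_{l=1}^{K^3}S_l(e_k,t)\Big|^2. \tag{1}$$
Let $\Phi_m(w)$ be the piecewise linear function equal to $\Psi_{m^6}(w,j/m)$ at $j/m$, for $0\le j\le m$. The map $\Phi_m$ is continuous and uses finitely many values of $w$. Let $\Phi(w)$ be the uniform limit of $\Phi_m(w)$ if it exists, and $0$ otherwise. The map $\Phi$ is Borel, and its definition does not involve the law of $h$.

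THEOREM 1. *Let $d\ge2$, let $h$ satisfy* (H)*, and let $r$ be a $d$-dimensional label process on $h$. There is a constant $C$, depending only on $c$, such that*
$$\mathbb E\big|\Psi_K(r,t)-h(t)\big|\le CK^{-1/2}\qquad\text{for all }t\in[0,1],\ K\ge1. \tag{2}$$
*Almost surely $\Phi_m(r)\to h$ uniformly, so that*
$$h=\Phi(r).$$
*Moreover, $(r(t))_{t}$ and $(W_t)_{t}$ generate the same completed filtration. This applies in particular to the Brownian snake.*

In high dimension the labels embed the Brownian tree injectively, and the tree can be read from the pairs $(s,t)$ with $r(s)=r(t)$. In low dimension this argument fails, since unrelated branches meet at every scale. In the plane, $r$ even fills open sets.

*Related works.* Marckert and Mokkadem [17] showed that a snake is a continuous function of the pair $(h,r)$, and limit theorems for discrete snakes are accordingly stated for this pair.

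- Janson and Marckert [11] treated i.i.d. displacements under an optimal tail condition.
- Marckert [16] treated globally centered displacements with bounded offspring. Addario-Berry, Donderwinkel, Goldschmidt and Mitchell [1] replaced boundedness by a third moment.
- Marzouk [18] and Duquesne and Rebei [9] obtained stable and Lévy snakes as limits.

We do not know of an earlier statement that $h$ is redundant in the pair. The closest inversion results start from other data. Barlow and Perkins [4] recover the historical process from super-Brownian motion when $d\ge5$; there the generations are observed and the contour order is not. Angel, Jacob, Kolesnik and Miermont [2] recover the one-dimensional snake from the Brownian sphere with two marked points and an orientation.

Several ideas in our proofs come from elsewhere. Integrals along a path ignore its tree-like parts, and its iterated integrals determine what remains; see Hambly and Lyons [10], Le Jan and Qian [14], and Boedihardjo, Geng, Lyons and Yang [5]. These results take the integrals as given, whereas our task is to obtain them from $r$. This process scales with exponent $1/4$, the value at which the polygonal areas of fractional Brownian motion cease to converge (Coutin and Qian [7]). Burdzy and Swanson [6] found Riemann sums with errors of order one at the same regularity. The average over frequencies in (1) is in the spirit of the estimator of Malliavin and Mancino [15]. Section 2.4 is modeled on Wiener's method for detecting the atoms of a measure.

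1.2. *On Lévy snakes.* We use the framework of Duquesne and Le Gall [8]. Let $X$ be a Lévy process without negative jumps, with $\mathbb E e^{-\lambda X_t}=e^{t\psi(\lambda)}$ and
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\pi(dz).$$
Here $\alpha,\beta\ge0$ and $\int(z\wedge z^2)\pi(dz)<\infty$. We assume that $\lambda^{-\gamma}\psi(\lambda)\to\infty$ as $\lambda\to\infty$ for some $\gamma>1$. The height process $H$ of $X$ is then locally Hölder continuous [8, Theorem 1.4.4], so it carries a continuous label process $r$. Let $\mathbf N$ be the excursion measure of $X$ above its infimum, enlarged to carry $r$, and let $\sigma$ be the duration of the excursion.

THEOREM 2. *Assume that $d\ge2$ or that $\beta=0$. Then $H$ is $\mathbf N$-a.e. equal to a Borel function of the path $(r(t),0\le t\le\sigma)$. In particular, the normalized stable tree of any index in $(1,2)$ is determined by its one-dimensional label process.*

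Stable trees do not satisfy (H), and the case $\beta=0$ has a different proof. It locates the branch points of infinite degree through the occupation measures of $r$.

1.3. *Comments, examples and applications.* (1) Consider a Galton–Watson tree with $n$ edges whose offspring law $\mu$ is critical, has bounded support and satisfies $\mu_1<1$. The *lineage* of a node $u$ is the vector $(A_{u,k,j})_{1\le j\le k}$. It counts the ancestors of $u$ that have $k$ children and lead to $u$ through their $j$th child. Let $G^{(n)}$ and $h_n$ be obtained by reading
$$n^{-1/4}\big(A_{u,k,j}-\mu_k|u|\big)_{k,j}\qquad\text{and}\qquad n^{-1/2}|u|$$
in lexicographical order and interpolating linearly on $[0,1]$.

Theorem 2 of [16] states that $(G^{(n)},h_n)$ converges in distribution to $(G,h)$ for the uniform topology, along the admissible values of $n$. Here $h$ is a multiple of $\mathsf e$ and, given $h$, the process $G$ is centered Gaussian with covariance $\check h(s,t)\Gamma$, where
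$$\Gamma_{(k,j),(k',j')}=\mu_k\mathbb 1_{(k,j)=(k',j')}-\mu_k\mu_{k'}.$$
The heights have been subtracted in $G^{(n)}$. They can still be recovered from it, using a bounded number of values and in spite of arbitrary small perturbations.

COROLLARY 3. *Assume that $\mu\ne\frac12(\delta_0+\delta_2)$. There is a linear map $M$ with values in $\mathbb R^2$ with the following property. For any continuous processes $Z_n$ such that $\|Z_n-G^{(n)}\|_\infty\to0$ in probability, and any $\varepsilon>0$,*
$$\lim_{m\to\infty}\limsup_{n\to\infty}\mathbb P\big(\|\Phi_m(MZ_n)-h_n\|_\infty\ge\varepsilon\big)=0 .$$

The same proof applies to every discrete snake that converges uniformly to a Brownian snake whose covariance matrix has rank at least two, such as the vector-valued ones in [1].

(2) Invariance principles deduce the convergence of the labels from that of the trees. Theorem 1 gives a converse, with no assumption on the law of the trees.

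Let $T_n$ be any random plane tree with $n$ edges. Given $T_n$, attach to its edges i.i.d. displacements with a fixed centered law on $\mathbb R^d$ whose covariance is the identity. Label each node by the sum of the displacements on its ancestral line. Let $\widehat H$ and $\widehat R$ be the contour process and the contour label process, interpolated linearly on $[0,2n]$. For a sequence $a_n\to\infty$, set
$$\widehat h_n(t)=\widehat H_{2nt}/a_n,\qquad \widehat r_n(t)=\widehat R_{2nt}/\sqrt{a_n}.$$

COROLLARY 4. *Let $d\ge2$. Assume that $\widehat r_n$ converges in distribution in $C([0,1],\mathbb R^d)$ to a process $r$ with $\mathbb E|r(t)-r(s)|^6\le C|t-s|^{3/2}$. Then $(\widehat h_n,\widehat r_n)$ converges in distribution to $(\Phi(r),r)$. In particular, if $r$ is distributed as the label process on $\mathsf e$, then $\widehat h_n$ converges in distribution to $\mathsf e$.*

(3) In the construction of the Brownian sphere, the real label process codes the tree of geodesics to a point, and $h$ prescribes how this tree is glued. Archer, Carrance and Ménard [3] study the same construction for stable trees. By Theorem 2, the gluing is then a function of the label process.

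(4) We do not settle the case $d=1$, $\beta>0$. It contains the one-dimensional Brownian snake, and hence the question of whether the Brownian sphere is determined by the coding of its tree of geodesics. On the line every differential form is exact, so the integrals used for Theorem 1 carry no information. By a linear change of coordinates, Theorem 1 does show that two jointly Gaussian real label processes on the same tree, with any constant correlation in $(-1,1)$, determine $h$.

## 2. Proofs.

We first represent the labels by white noises on the tree. We then show that Cesàro means of the sums $S_l$ converge to integrals along ancestral lines, which leads to Theorem 1. Theorem 2 and the corollaries are proved afterward. In Sections 2.2 and 2.3, $C$ denotes constants depending only on $c$.

2.1. *Prerequisite on labeled real trees.* We argue conditionally on $h$. Let $\mathcal T$ be the tree coded by $h$, let $p:[0,1]\to\mathcal T$ be the projection, and let $\Lambda$ be the length measure. Let $\chi_s$ be the indicator of the ancestral line $]\!]p(0),p(s)]\!]$. Then
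$$\int\chi_s\chi_t\,d\Lambda=\check h(s,t).$$
Up to a $\Lambda$-null set, $\chi_t-\chi_s$ equals $\pm1$ on the path $[\![p(s),p(t)]\!]$ and $0$ elsewhere.

The functions $\chi_s$ span a dense subspace of $L^2(\Lambda)$. If $x,y$ are two coordinates of $r$, the maps $\chi_s\mapsto x(s)$ and $\chi_s\mapsto y(s)$ therefore extend to independent isonormal Gaussian processes $\xi$ and $\eta$ on $L^2(\Lambda)$. We extend them linearly to complex functions, and we write $x(a)=x(s)$ when $a=p(s)$.

For each $a\in\mathcal T$, the set $\{s:\chi_s(a)=1\}$ is an interval. Hence, for any $t_0<t_1<\cdots$,
$$\sum_i|\chi_{t_{i+1}}-\chi_{t_i}|\le2 . \tag{3}$$

For continuous $f$, define
$$I(f,t)=\int_0^{h(t)}f\big(W^1_t(u)\big)\,dW^2_t(u).$$
Given $(h,x)$, this is the Wiener integral $\eta(f(x)\chi_t)$.

2.2. *Integrals along ancestral lines.*

PROPOSITION 5. *Assume* (H)*. If $f$ is $C^2$ with bounded first and second derivatives, then for all $t\in[0,1]$ and $N\ge1$,*
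$$\Big\|\frac1N\sum_{l=1}^NS_l(f,t)-I(f,t)\Big\|_{L^2}\le C\Big(\frac{\|f'\|_\infty}{\sqrt N}+\frac{\|f''\|_\infty}{N}\Big).$$

Fix $t$. For the partition $(t_i)$ of level $l$, let
$$\varepsilon^l_i=\chi_{t_{i+1}}-\chi_{t_i},\qquad P_i^l=[\![p(t_i),p(t_{i+1})]\!].$$
We write $|P|=\Lambda(P)$. By (H),
$$\mathbb E\sum_i|P_i^l|\le c\,2^{l/2},\qquad \mathbb E\sum_i|P^l_i|^3\le c^3\,2^{-l/2}. \tag{4}$$
The following lemma bounds the overlap between two levels.

LEMMA 6. *For all $l,l'\ge1$,*
$$\mathbb E\sum_{i,j}|P_i^l\cap P_j^{l'}|^2\le2c^2\,2^{-|l-l'|/4}.$$

PROOF. Assume $l\le l'$ and put $z_{ij}=|P_i^l\cap P_j^{l'}|$. By (3), we have $\sum_jz_{ij}\le2|P_i^l|$ and $\sum_iz_{ij}\le2|P^{l'}_j|$. Since also $z_{ij}\le|P_j^{l'}|$,
$$\sum_{i,j}z_{ij}\le2\sum_i|P_i^l|,\qquad\sum_{i,j}z_{ij}^3\le2\sum_j|P_j^{l'}|^3 .$$
The Cauchy–Schwarz inequality gives $\mathbb E\sum z_{ij}^2\le(\mathbb E\sum z_{ij})^{1/2}(\mathbb E\sum z_{ij}^3)^{1/2}$, and (4) concludes. $\square$

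PROOF OF PROPOSITION 5. For a function $F$ on $\mathcal T$ depending on $(h,x)$, put $\|F\|_*^2=\mathbb E\int|F|^2d\Lambda$. Since $\eta$ is independent of $x$ given $h$, we have $\|\eta(F)\|_{L^2}=\|F\|_*$.

We have $y(t_{i+1})-y(t_i)=\eta(\varepsilon_i^l)$ and $\chi_t=\sum_i\varepsilon_i^l$. Therefore $S_l(f,t)-I(f,t)=\eta(F_l)$, where
$$F_l(a)=\sum_i\varepsilon_i^l(a)\Big(\frac{f(x(t_i))+f(x(t_{i+1}))}2-f(x(a))\Big).$$
Expand $f$ around $x(a)$ to write
$$F_l(a)=f'(x(a))\,L_l(a)+R_l(a), \tag{5}$$
where
$$L_l(a)=\sum_i\varepsilon_i^l(a)D_i^l(a),\qquad D_i^l(a)=\frac{x(t_i)+x(t_{i+1})}2-x(a).$$

*The remainder.* For $a\in P_i^l$, the $i$th term of $R_l(a)$ has modulus at most
$$\tfrac14\|f''\|_\infty\big(|x(t_i)-x(a)|^2+|x(t_{i+1})-x(a)|^2\big).$$
Given $h$, the two increments are centered Gaussian and their variances add up to $|P_i^l|$. This term thus has conditional $L^2$ norm at most $\frac12\|f''\|_\infty|P_i^l|$. By (3), at most two indices $i$ contribute at each point. Using (4),
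$$\|R_l\|_*^2\le\tfrac12\|f''\|_\infty^2\,\mathbb E\sum_i|P_i^l|^3\le C\|f''\|_\infty^2\,2^{-l/2}. \tag{6}$$

*The linear term.* A point $a\in P_i^l$ cuts this path into two pieces, and $x(t_i)-x(a)$ and $x(t_{i+1})-x(a)$ are the increments of $x$ along them. Hence $D_i^l(a)=\xi(\varphi)$ for a function $\varphi$ determined by $h$ and $a$, with $|\varphi|\le\frac12\mathbb 1_{P_i^l}$ almost everywhere. For $a\in P_i^l\cap P_j^{l'}$, it follows that
$$\big|\mathbb E[D_i^l(a)D_j^{l'}(a)\mid h]\big|\le\tfrac14|P_i^l\cap P_j^{l'}| .$$
Integrate over $a$, sum over $i,j$, and apply Lemma 6:
$$\Big|\mathbb E\int L_lL_{l'}\,d\Lambda\Big|\le\tfrac12c^2\,2^{-|l-l'|/4}. \tag{7}$$
Consequently $\|N^{-1}\sum_{l\le N}L_l\|_*\le CN^{-1/2}$.

The factor $f'(x(a))$ in (5) does not depend on $l$. So
$$\Big\|\frac1N\sum_{l\le N}F_l\Big\|_*\le\|f'\|_\infty\Big\|\frac1N\sum_{l\le N}L_l\Big\|_*+\frac1N\sum_{l\ge1}\|R_l\|_* ,$$
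and (6) completes the proof. $\square$

REMARK 1. The average over $l$ cannot be omitted for the Brownian snake. Take $h=\mathsf e$, $t=1$ and $f(z)=z$, so that $I=0$ and $S_l=\eta(L_l)$. The ancestors of $p(t_i)$ that are ancestors of neither $p(t_{i-1})$ nor $p(t_{i+1})$ form a segment of length
$$b_i=h(t_i)-\max\{\check h(t_{i-1},t_i),\check h(t_i,t_{i+1})\}.$$
On this segment $L_l=(x(t_{i-1})-x(t_{i+1}))/2$. Thus
$$\mathbb E[S_l^2\mid h]\ge\frac14\sum_{1/4<t_i<3/4}b_i\,d_h(t_{i-1},t_{i+1}).$$
If $h$ were a Brownian motion, the summands would be $2^{-l}$ times a stationary $1$-dependent sequence. By the law of large numbers and absolute continuity, the right side converges in probability to a positive constant.

Given $h$, the sum $S_l$ is bilinear in two independent Gaussian vectors, so $\mathbb E[S_l^4\mid h]\le9\,\mathbb E[S_l^2\mid h]^2$. By the Paley–Zygmund inequality, $S_l$ does not tend to $0$ in probability. It is bounded in $L^2$ by (7), and its Cesàro means tend to $0$. Hence it has no limit in probability.

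2.3. *Proof of Theorem* 1. Write $I_k=I(e_k,t)$, and for $j\in\mathbb Z$ let
$$J_j=\int_0^{h(t)}e^{\mathrm ijW_t^1(u)}du.$$
Given $(h,x)$, the $I_k$ are jointly centered Gaussian with $\mathbb E[|I_k|^2\mid h,x]=h(t)$. Wick's formula gives
$$\operatorname{cov}\big(|I_k|^2,|I_{k'}|^2\mid h,x\big)=|J_{k-k'}|^2+|J_{k+k'}|^2 .$$
We have $J_0=h(t)$. Given $h$, the path $W^1_t$ is a Brownian motion, so for $j\neq0$,
$$\mathbb E[|J_j|^2\mid h]=\iint_{[0,h(t)]^2}e^{-j^2|u-v|/2}\,du\,dv\le\frac{4h(t)}{j^2}.$$
Since $h(t)=d_h(0,t)$, hypothesis (H) bounds the first two moments of $h(t)$. Summing the covariances yields
$$\mathbb E\Big|\frac1K\sum_{k=1}^K|I_k|^2-h(t)\Big|^2\le\frac CK. \tag{8}$$

Let $\bar S_k=K^{-3}\sum_{l\le K^3}S_l(e_k,t)$. For $k\le K$, Proposition 5 gives $\|\bar S_k-I_k\|_{L^2}\le CK^{-1/2}$. As $\|I_k\|_{L^2}\le C$, we obtain
$$\mathbb E\big||\bar S_k|^2-|I_k|^2\big|\le CK^{-1/2}.$$
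Together with (8), this proves (2).

By (2),
$$\mathbb E\max_{0\le j\le m}\big|\Psi_{m^6}(r,j/m)-h(j/m)\big|\le Cm^{-2}.$$
This bound is summable and $h$ is uniformly continuous, so $\Phi_m(r)\to h$ uniformly, almost surely.

Finally, $\Psi_K(r,t)$ uses only the values of $r$ on $[0,t]$. Thus $h$, and then $W$, is adapted to the completed filtration of $r$. Conversely, $r(t)$ is the endpoint of $W_t$. $\square$

2.4. *Occupation measures and branch points.* In this section we use a single coordinate $x$ of the labels. For a driving process $h$ on an interval $[0,\sigma]$, possibly of random length, and for real $k>0$, define a measure on $[0,\sigma]^2$ by
$$\nu_k(ds,dt)=\frac{k^4}4\,e^{-k^2d_h(s,t)/2}\,ds\,dt .$$
We show that any limit of $\nu_k$ can be read from $x$. We then identify this limit for Lévy trees.

LEMMA 7. *Let $J$ be a deterministic interval. If $q_k:=\nu_k(J\times J)$ converges in probability to a finite variable $Q$ as $k\to\infty$, then $Q$ is almost surely a Borel function of $(x(s),0\le s\le\sigma)$.*

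PROOF. Put
$$Y_k=\Big|\frac{k^2}2\int_{J\cap[0,\sigma]}e^{\mathrm ikx(s)}\,ds\Big|^2,$$
so that $\mathbb E[Y_k\mid h]=q_k$. We bound the conditional variances and covariances of these variables.

The function $g=\chi_s-\chi_t+\chi_u-\chi_v$ takes integer values. Hence
$$\int g^2\,d\Lambda\ge\int|g|\,d\Lambda\ge\min\{d_h(s,t)+d_h(u,v),\ d_h(s,v)+d_h(u,t)\}.$$
For the second inequality, consider the oriented paths from $p(t)$ to $p(s)$ and from $p(v)$ to $p(u)$. If they traverse a common segment in opposite directions, then $\int|g|\,d\Lambda$ equals the second sum. Otherwise it equals the first. Expanding $Y_k^2$ as a fourfold integral, whose integrand has conditional mean $\exp(-\frac{k^2}2\int g^2d\Lambda)$, we get
$$\mathbb E[Y_k^2\mid h]\le2q_k^2. \tag{9}$$

Now let $k'\ge8k$ and put $z=k'^2d_h(u,v)$. The conditional covariance $\kappa$ of $x(s)-x(t)$ and $x(u)-x(v)$ satisfies $|\kappa|\le d_h(u,v)$. Therefore
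$$e^{-z/2}\,\big|e^{-kk'\kappa}-1\big|\le\frac k{k'}\,z\,e^{-3z/8}\le\frac{2k}{k'}\,e^{-z/8}.$$
Multiplying by $(kk')^4e^{-k^2d_h(s,t)/2}/16$ and integrating gives
$$\big|\operatorname{cov}(Y_k,Y_{k'}\mid h)\big|\le32\,\frac k{k'}\,q_k\,q_{k'/2}. \tag{10}$$

Choose a deterministic sequence with $k_{j+1}\ge8k_j$ along which both $q_{k_j}$ and $q_{k_j/2}$ tend to $Q$ almost surely. Given $h$, the average $N^{-1}\sum_{j\le N}Y_{k_j}$ has mean tending to $Q$, and its variance tends to $0$ by (9) and (10). It thus converges to $Q$ in probability. It is a function of the path $x$, which proves the lemma. $\square$

We now take $h=H$ under $\mathbf N$. For each jump time $u$ of $X$, with jump $\Delta_u$, let
$$\tau_u(a)=\inf\{s\ge u:X_s\le X_u-a\},\qquad0\le a<\Delta_u.$$
The function $\tau_u$ is strictly increasing. Let $m_u$ be the image under $\tau_u$ of Lebesgue measure on $(0,\Delta_u)$. This measure has no atoms, and is carried by the times at which the contour returns to the branch point associated with $u$. Set
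$$\nu=\sum_um_u\otimes m_u .$$

We use two facts from [8].

(a) After a jump time $u$, and until $X$ returns to $X_{u-}$, the process $H_{u+\cdot}-H_u$ is the height process of $X_{u+\cdot}-X_u$. In particular, it vanishes at the times $\tau_u(a)-u$ [8, Section 1.2]. Also, the occupation measure of the height process, stopped when the Lévy process first hits $-a$, has as density a continuous-state branching process started from $a$. This is the Ray–Knight theorem [8, Section 1.4].

(b) Let $\theta=\psi^{-1}(1)$, and mark $[0,\sigma]$ by a Poisson process of rate $1$. The event that there is at least one mark has $\mathbf N$-measure $\theta$. Conditionally on it, the marks span a continuous-time Galton–Watson tree with exponential lifetimes of rate $\psi'(\theta)$. Its offspring generating function is $z+\psi((1-z)\theta)/(\theta\psi'(\theta))$ [8, Section 3.2].

PROPOSITION 8. *If $\beta=0$, then for every deterministic interval $J$,*
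$$\mathbf N\big(e^{-\sigma}|\nu_k(J\times J)-\nu(J\times J)|\big)\xrightarrow[k\to\infty]{}0 .$$

PROOF. Write $\lambda=k^2/2$. We prove a lower bound on open sets, and then compare the total masses.

*Lower bound.* By (a), the strong Markov property and the right continuity of the branching process at $0$, we have $\mathbf N$-a.e.
$$\lambda\int_u^{\tau_u(a)}e^{-\lambda(H_s-H_u)}\,ds\xrightarrow[\lambda\to\infty]{}a \tag{11}$$
for all jump times $u$ and all rational $a<\Delta_u$. By monotonicity, this holds for all $a<\Delta_u$.

For $0\le a<b<a'<b'<\Delta_u$, consider the rectangle
$$R=(\tau_u(a),\tau_u(b))\times(\tau_u(a'),\tau_u(b')).$$
On $R$ we have $d_H(s,t)=(H_s-H_u)+(H_t-H_u)$. So (11) gives
$$\nu_k(R)\to(b-a)(b'-a').$$
The same holds for the mirror image of $R$. Rectangles attached to distinct jumps are disjoint, because for $(s,t)\in R$,
$$u=\sup\{v\le s:X_{v-}<\textstyle\inf_{[s,t]}X\}.$$

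Let $O\subset\mathbb R^2$ be open. The function $\tau_u$ has only countably many discontinuities. Hence almost every $(a,a')$ with $(\tau_u(a),\tau_u(a'))\in O$ lies in a closed dyadic square inside $(0,\Delta_u)^2$ which avoids the diagonal and whose associated rectangle is contained in $O$. The maximal such squares give disjoint rectangles, and their total area is at least $(m_u\otimes m_u)(O)$. Summing over these squares and over $u$, Fatou's lemma gives
$$\liminf_{k\to\infty}\nu_k(O)\ge\nu(O)\qquad\mathbf N\text{-a.e.} \tag{12}$$

*Total masses.* In (b), the probabilities of having $0$, $1$ and $2$ children are
$$p_0=\frac1{\theta\psi'(\theta)},\qquad p_1=0,\qquad p_2=\frac{\theta\psi''(\theta)}{2\psi'(\theta)}.$$
When there are exactly two marks, their distance is the sum of two independent lifetimes. Therefore
$$\frac12\mathbf N\Big(e^{-\sigma}\iint e^{-\lambda d_H(s,t)}ds\,dt\Big)=\theta\,p_2\,p_0^2\Big(\frac{\psi'(\theta)}{\lambda+\psi'(\theta)}\Big)^2 .$$
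Writing $|\cdot|$ for total mass, this says that
$$\mathbf N(e^{-\sigma}|\nu_k|)=\frac{\psi''(\theta)}{\psi'(\theta)}\,\frac{\lambda^2}{(\lambda+\psi'(\theta))^2}\le\frac{\psi''(\theta)}{\psi'(\theta)}. \tag{13}$$

Next, $|\nu|=\sum_u\Delta_u^2$. Let $T$ be the hitting time of $-1$ by the Lévy process started from $0$. Its excursions before $T$ form a Poisson process of intensity $\mathbf N$, their durations add up to $T$, and $\mathbb Ee^{-T}=e^{-\theta}$. The Palm formula gives
$$\mathbf N(e^{-\sigma}|\nu|)=\mathbb E\Big[e^{\theta-T}\sum_{u\le T}\Delta_u^2\Big].$$
The factor $e^{\theta-T}$ is the Esscher martingale $e^{-\theta X_t-t}$ at time $T$. Under the tilted law, the Lévy measure is $e^{-\theta z}\pi(dz)$ and $T$ has mean $1/\psi'(\theta)$. By the compensation formula, and because $\beta=0$,
$$\mathbf N(e^{-\sigma}|\nu|)=\frac1{\psi'(\theta)}\int z^2e^{-\theta z}\pi(dz)=\frac{\psi''(\theta)}{\psi'(\theta)}. \tag{14}$$

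*Conclusion.* Let $O_1$ and $O_2$ be the interior and the exterior of $J\times J$. The boundary is null for $\nu$ and for every $\nu_k$. Hence
$$\sum_{i=1}^2|\nu_k(O_i)-\nu(O_i)|=2\sum_{i=1}^2\big(\nu(O_i)-\nu_k(O_i)\big)^++|\nu_k|-|\nu| .$$
Integrate against $e^{-\sigma}d\mathbf N$. The positive parts tend to $0$ by (12) and dominated convergence. The remaining difference has nonpositive integral by (13) and (14). $\square$

2.5. *Proof of Theorem* 2. *The case $\beta=0$.* Apply Lemma 7 under the probability $\theta^{-1}(1-e^{-\sigma})\,d\mathbf N$, which is equivalent to $\mathbf N$. By Proposition 8, the numbers $\nu(J\times J)$, for intervals $J$ with rational endpoints, are a.e. Borel functions of $x$. They determine $\nu$, since $\nu$ is finite and symmetric. It remains to recover $X$ from $\nu$.

If $s=\tau_u(a)$ with $0<a<\Delta_u$, then $u=\sup\{v\le s:X_{v-}<X_s\}$. The measures $m_u$ are therefore carried by disjoint sets. Disintegrate $\nu$ along its first coordinate. The conditional law of the second coordinate takes the value $m_u/\Delta_u$ on a set of mass $\Delta_u^2$. So $\nu$ determines the collection of pairs $(m_u,\Delta_u)$.

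Since $X$ has infinite variation, it goes below $X_u$ immediately after $u$. Thus $u=\inf\operatorname{supp}m_u$, and $\nu$ determines the times and sizes of all jumps. As $\beta=0$, the Lévy–Itô decomposition gives, $\mathbf N$-a.e. and for all $t\le\sigma$,
$$X_t=-\alpha t+\lim_{j\to\infty}\Big(\sum_{u\le t}\Delta_u\mathbb 1_{\Delta_u>1/j}-t\int_{(1/j,\infty)}z\,\pi(dz)\Big).$$
The Borel map $X\mapsto\nu$ is thus injective on a Borel set of full measure. Its inverse is Borel by the Lusin–Souslin theorem [12, Corollary 15.2]. Since $H$ is a Borel function of $X$, this case is complete.

*The case $\beta>0$, $d\ge2$.* We first work under the law of the Lévy process. By [8, Lemma 1.4.6], the third moments of $H_t-\check H(t,t+s)$ and of $H_{t+s}-\check H(t,t+s)$ are at most a constant times $(s\psi^{-1}(1/s))^3$. Since $\psi(\lambda)\ge\beta\lambda^2$, we have $s\psi^{-1}(1/s)\le\sqrt{s/\beta}$. Hence $(H_{At})_{t\le1}$ satisfies (H) for every $A>0$. By Theorem 1, the whole process $H$ is almost surely a Borel function of the whole label process.

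To pass to a single excursion, fix $B=[2^j,2^{j+1})$, $j\in\mathbb Z$, with $\mathbf N(\sigma\in B)>0$. Let $(H^*,r^*)$ be the first labeled excursion whose duration lies in $B$. Let $\mathcal R$ consist of its index in the Poisson process of excursions, together with all the other points of this process. Then $(H^*,r^*)$ has law $\mathbf N(\cdot\mid\sigma\in B)$ and is independent of $\mathcal R$.

The whole label process is a Borel function of $(r^*,\mathcal R)$. Hence $H^*=F(r^*,\mathcal R)$ almost surely, for some Borel map $F$. By Fubini's theorem, this remains true when $\mathcal R$ is replaced by a suitable fixed value. The duration can be read from the path $r^*$, so the resulting maps can be combined over $j$.

Finally, let $\psi$ be stable. Disintegrating $\mathbf N$ along $\sigma$ gives the conclusion for almost every fixed duration, and scaling gives it for duration $1$. $\square$

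2.6. *Proofs of the corollaries.*

PROOF OF COROLLARY 3. The matrix $\Gamma$ is the covariance of one multinomial trial with $\sum_{k:\mu_k>0}k$ cells of positive probability. Its rank is the number of these cells minus one. Under our assumptions there are at least three cells, so there is a linear map $M$ to $\mathbb R^2$ with $M\Gamma M^{\mathsf T}=\mathrm{Id}$.

By [16, Theorem 2], $(h_n,MZ_n)$ converges in distribution to $(h,r)$, where $r$ is a planar label process on $h$. Since $\Phi_m$ is continuous, the Portmanteau theorem bounds the limsup in the statement by $\mathbb P(\|\Phi_m(r)-h\|_\infty\ge\varepsilon)$. This tends to $0$ by Theorem 1. $\square$

PROOF OF COROLLARY 4. *Tightness.* Fix $\varepsilon,\delta>0$. Let $E_n$ be the event that $|\widehat h_n(t)-\widehat h_n(s)|\ge\varepsilon$ for some multiples $s,t$ of $1/(2n)$ with $|t-s|\le\delta$. On $E_n$, choose such a pair as a function of $T_n$. The corresponding nodes are at distance $D\ge\varepsilon a_n$.

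Given $T_n$, the first coordinate of their label difference is a sum of $D$ independent terms. Up to sign, these have a fixed centered law of variance $1$. By Lindeberg's theorem, for large $n$ the sum exceeds $\sqrt D/2$ in absolute value with probability at least $1/2$. Thus
$$\mathbb P(E_n)\le2\,\mathbb P\Big(\sup_{|t-s|\le\delta}|\widehat r_n(t)-\widehat r_n(s)|\ge\sqrt\varepsilon/2\Big).$$
The sequence $(\widehat r_n)$ is tight, and $\widehat h_n$ starts from $0$ and varies by $1/a_n$ between consecutive grid times. Hence $(\widehat h_n)$ is tight.

*Identification.* Let $(h,r)$ be a subsequential limit of $(\widehat h_n,\widehat r_n)$. Fix times $t_1,\dots,t_p$ and vectors $v_1,\dots,v_p\in\mathbb R^d$. By tightness, we may round the times to the grid. Then
$$\sum_jv_j\cdot\widehat r_n(t_j)=a_n^{-1/2}\sum_ev_e\cdot Y_e .$$
Here $Y_e$ is the displacement on the edge $e$, and $v_e$ is the sum of the $v_j$ for which $e$ lies on the ancestral line of the node visited at time $t_j$. The vectors $v_e$ belong to a fixed finite set, and
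$$V_n:=\frac1{a_n}\sum_e|v_e|^2=\sum_{j,j'}(v_j\cdot v_{j'})\min_{[t_j\wedge t_{j'},\,t_j\vee t_{j'}]}\widehat h_n .$$
The conditional characteristic function given $T_n$ is therefore $\exp(-(1+o(1))V_n/2)=e^{-V_n/2}+o(1)$, uniformly in $T_n$. Multiply by a bounded continuous function of $\widehat h_n$, take expectations, and pass to the limit. This shows that $r$ is a label process on $h$.

The first coordinate $x$ of $r$ then satisfies
$$15\,\mathbb E[d_h(s,t)^3]=\mathbb E|x(t)-x(s)|^6\le C|t-s|^{3/2}.$$
So (H) holds, and Theorem 1 gives $h=\Phi(r)$. The map $\Phi$ does not depend on the law of $h$, so all subsequential limits have the same law. If $r$ is distributed as the label process on $\mathsf e$, then $\Phi(r)$ is distributed as $\mathsf e$, again by Theorem 1. $\square$
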